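\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nn}{\mathbf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Sc}{h_{\mathrm{c}}}
\newcommand{\Dw}{\Delta_{\mathrm{w}}}
\newcommand{\Exp}[1]{\mathrm{e}^{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On the Ziv--Merhav theorem for an arbitrary stationary source:\\ consistency, rigidity and sharpness}
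\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Ziv--Merhav cross-entropy estimator is strongly consistent as soon as the reference source is decoupled. The source being parsed need only be stationary, and no regularity of the pressure is required. The result covers the original estimator, its modification by Barnfield, Grondin, Pozzoli and Raqu\'epas, and samples of unequal lengths. For ergodic reference sources with bounded upper-decoupling constants, lower decoupling is not needed. Two counterexamples show that these hypotheses are sharp. We also give a necessary and sufficient condition for consistency in the absence of upper decoupling, and we solve the rigidity problem posed by those authors.
\end{abstract}

\section{Introduction}

The cost per symbol of describing data from a source~$\Q$ with a code designed for a source~$\P$ is the specific cross entropy
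\[
\Sc(\Q|\P)\coloneqq\lim_{n\to\infty}-\frac1n\sum_{a\in\cA^n}\Q[a]\ln\P[a].
\]
Estimating it from one sample of each source is a basic step in universal classification. Ziv and Merhav~\cite{ZM93} cut a sample $y_1^N$ of~$\Q$ greedily into the longest possible substrings of an independent sample $x_1^N$ of~$\P$. For ergodic Markov measures, they proved that the number $c$ of pieces satisfies $c\ln N/N\to\Sc(\Q|\P)$ almost surely.

Barnfield, Grondin, Pozzoli and Raqu\'epas extended this in~\cite{BGPR1} to pairs of immediately decoupled, exponentially decaying measures, with $\P$ also obeying a waiting-time bound. That class omits some hidden-Markov measures. In~\cite{BGPR2} they modified the parsing and assumed that both measures are upper decoupled, that $\P$ is selectively lower decoupled, and that the pair is nondegenerate. Their main theorem places the limit points of the modified estimator in the subdifferential at~$0$ of a pressure function. Consistency follows when the pressure is differentiable at~$0$. For ergodic $\Q$, it also follows when $\P$ is weak Gibbs, or when $\P$ is upper decoupled without a gap and $\Q$ is upper decoupled with bounded constants. The last case includes nondegenerate pairs of irreducible hidden-Markov measures, for which the behaviour of the original estimator was left open~\cite{BGPR3}. The general case was reduced in~\cite[\S5]{BGPR2} to a ``rigidity problem'' for the cross-entropy version of the Shannon--McMillan--Breiman theorem. Grondin~\cite{Gr26} has since established rigidity when $\Q=\P$.

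Our main result, Theorem~\ref{thm:main}, removes every hypothesis on $\Q$ other than stationarity. It identifies the almost sure limit of both the original and the modified estimator, and allows $x$ and $y$ to be observed over different lengths. One may then ask whether the remaining hypotheses on $\P$ can also be removed. Lower decoupling can be, if $\P$ is ergodic and its upper-decoupling constants are bounded, but not if these constants diverge, however slowly. The gap in upper decoupling cannot be allowed to diverge at any rate either (Theorem~\ref{thm:sharp}). Theorem~\ref{thm:criterion} gives the exact condition that replaces upper decoupling, and Theorem~\ref{thm:rigid} gives an exact answer to the rigidity problem. The proofs use no large deviations. They rest on Birkhoff's theorem and on the fact that both $-\ln\P[a]$ and the time at which $a$ first occurs in $x$ increase when the word $a$ is extended.

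Section~\ref{sec:setting} contains the definitions and statements, and Section~\ref{sec:proof} the proof of the main theorem. Section~\ref{sec:nec} proves that our criterion is necessary, and Section~\ref{sec:rigid} treats the rigidity problem. Applications and the two counterexamples are in Section~\ref{sec:ex}.

\section{Setting and main result}\label{sec:setting}

Throughout, $\cA$ is a finite alphabet, $T$ is the left shift on $\cA^\nn$, and $\P$ and $\Q$ are $T$-invariant probability measures. We write $[a]$ for the cylinder of a word $a$, and $|a|$ for its length. An \emph{interval} $I$ is a finite set of consecutive positive integers, and $y_I$ is the word that $y$ displays on~$I$. A \emph{family} $\cI$ in $[1,N]$ is a collection of disjoint nonempty intervals contained in $[1,N]$. It has $\#\cI$ members, of total length $\|\cI\|$. We set
\[
f(a)\coloneqq-\ln\P[a]\in[0,\infty],\qquad
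\underline h(y)\coloneqq\liminf_{n\to\infty}\frac{f(y_1^n)}n,\qquad
\overline h(y)\coloneqq\limsup_{n\to\infty}\frac{f(y_1^n)}n,
\]
and write $h_\P(y)$ for the common value when $\underline h(y)=\overline h(y)$.

\begin{definition}
A \emph{cross parsing} of $y_1^N$ with respect to $x_1^M$ is a partition of $[1,N]$ into consecutive nonempty intervals $I_1,\dots,I_c$ such that:
\begin{enumerate}[(P1)]
\item each word $y_{I_i}$, with its last letter removed, is empty or occurs in $x_1^M$;
\item for $i<c$, the word $y_{I_i}$, with the next letter of $y$ appended, does not occur in $x_1^M$.
\end{enumerate}
The right endpoints of the $I_i$ are the \emph{cuts}. The associated estimator is
\[
Q_{M,N}(y,x)\coloneqq\frac{c\ln M}{N}.
\]
\end{definition}

The parsing of~\cite{ZM93} repeatedly removes the longest prefix that occurs in $x_1^M$, or one letter if there is none. The parsing of~\cite{BGPR2} repeatedly removes the shortest prefix that does not occur, or all that remains if there is none. Both are cross parsings. Our statements hold however a cross parsing is chosen for each $(M,N)$. By (P1),
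\begin{equation}\label{eq:cut}
\text{if $I\subseteq[1,N]$ and $y_I$ does not occur in $x_1^M$, then $I$ contains a cut.}
\end{equation}
A star on a limit means that it is taken as $M\to\infty$ and $N/\ln M\to\infty$. This includes the classical case $M=N\to\infty$.

The first two conditions below are those of~\cite{BGPR2}, adapted there from~\cite{CJPS19}. In both, $\tau\geq0$ is an integer and $(k_n)$ is a nonnegative $o(n)$-sequence.
\begin{description}
\item[UD] $\P$ is \emph{upper decoupled} if $\P[a\xi b]\leq\Exp{k_{|a|}}\P[a]\P[b]$ for all words $a,b$ and all $\xi$ with $|\xi|=\tau$.
\item[SLD] $\P$ is \emph{selectively lower decoupled} if, for all words $a,b$, there is $\xi$ with $0\leq|\xi|\leq\tau$ and $\P[a\xi b]\geq\Exp{-k_{|a|}}\P[a]\P[b]$.
\item[TO] $\P$ has \emph{timely occurrences} if the following holds for $\P$-almost every $x$. For all $\epsilon\in(0,1)$ and $K>0$, and all large $M$, every word $a$ with $|a|\leq K\ln M$ and $\P[a]\geq M^{-1+\epsilon}$ occurs in $x_1^M$.
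\end{description}
Extending a word cannot increase its probability, so UD gives the same inequality whenever $|\xi|\geq\tau$. Recall also that $\P$ is \emph{$\rho$-mixing} if the maximal correlation between $x_1^m$ and $x_{m+g+1}^\infty$ tends to $0$ as $g\to\infty$, uniformly in $m$. This is implied by $\phi$-mixing and by $\psi$-mixing~\cite{Bra05}.

We use the following consequence of the gapped Kingman theorem of~\cite{Ra23}: under UD,
\begin{equation}\label{eq:smb}
h_\P(y)\text{ exists in $[0,\infty]$ for $\Q$-almost every $y$, is invariant, and }\int h_\P\dd\Q=\Sc(\Q|\P).
\end{equation}
This is~\cite[Lemma~3.6]{BGPR2} when $\supp\Q\subseteq\supp\P$. Otherwise $\Sc(\Q|\P)=\infty$ and $h_\P=\infty$ off $\supp\P$. The set $\supp\P$ is invariant up to a $\Q$-null set, and if it has positive measure the lemma applies to $\Q$ conditioned on it.

\begin{theorem}\label{thm:main}
Suppose that $\P$ satisfies UD and one of the following:
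\begin{enumerate}[(a)]
\item $\P$ satisfies SLD;
\item $\P$ is ergodic and the sequence $(k_n)$ in UD is bounded;
\item $\P$ is $\rho$-mixing.
\end{enumerate}
Then, for every stationary $\Q$ and $(\P\otimes\Q)$-almost every $(x,y)$,
\begin{equation}\label{eq:main}
\lim\nolimits^*Q_{M,N}(y,x)=h_\P(y).
\end{equation}
If $\Q$ is ergodic, the limit is $\Sc(\Q|\P)\in[0,\infty]$. Each of (a)--(c) implies TO, and UD and TO suffice for these conclusions.
\end{theorem}

\begin{remark}
The estimator of~\cite{BGPR2} has $N-c$ in the denominator. This does not affect~\eqref{eq:main}, because $c=o(N)$ when the limit is finite. Let $\overline q(\alpha)\coloneqq\limsup_n\frac1n\ln\int\Exp{\alpha f(y_1^n)}\dd\Q$ be the pressure, with $\supp\Q\subseteq\supp\P$. Chebyshev's inequality and the Borel--Cantelli lemma give $D_-\overline q(0)\leq h_\P\leq D_+\overline q(0)$ almost surely. Hence case~(a) contains~\cite[Theorem~2.6]{BGPR2} and its corollaries. The hypotheses on $\P$ in~\cite[Theorem~3.1]{BGPR1} imply UD and TO (see the proof of Proposition~\ref{prop:TO}), so that theorem is also covered.
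\end{remark}

\begin{remark}
The range of lengths cannot be enlarged. The estimator is a positive integer multiple of $\ln M/N$, so no fixed lower bound on $N/\ln M$ ensures convergence to a finite limit.
\end{remark}

Upper decoupling serves to prevent a vanishing fraction of the positions from carrying a nonvanishing fraction of the information. We measure this concentration in two ways, the maxima being over families in $[1,N]$ and $t$ being an integer:
\begin{align*}
\Delta(y)&\coloneqq\lim_{\eta\downarrow0}\ \limsup_{N\to\infty}\ \frac1N\max\Big\{\sum_{I\in\cI}f(y_I):\|\cI\|\leq\eta N\Big\},\\
\Dw(y)&\coloneqq\lim_{\eta\downarrow0}\ \limsup_{t,\,N/t\to\infty}\ \frac tN\max\big\{\#\cI:\|\cI\|\leq\eta N,\ f(y_I)\geq t\text{ for all }I\in\cI\big\}.
\end{align*}
Clearly $\Dw\leq\Delta$. The first quantity governs rigidity (Theorem~\ref{thm:rigid}), and the second governs consistency.

\begin{theorem}\label{thm:criterion}
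Suppose that $\P$ satisfies TO, for instance that it satisfies SLD or is $\rho$-mixing. Let $\Q$ be stationary. For $(\P\otimes\Q)$-almost every $(x,y)$ such that $h_\P(y)$ exists and is finite, \eqref{eq:main} holds if and only if $\Dw(y)=0$.
\end{theorem}

Finally, neither the bound on $(k_n)$ in case~(b) nor the constancy of the gap in UD can be relaxed.

\begin{theorem}\label{thm:sharp}
Let $(\omega_n)$ be any positive sequence tending to infinity. In each of the following cases, there are ergodic measures $\P$ and $\Q$ such that $\Sc(\Q|\P)<\infty$ and yet $\limsup_NQ_{N,N}=\infty$ almost surely.
\begin{enumerate}[(i)]
\item $\P$ satisfies UD with $\tau=0$ and $k_n\leq\omega_n$ for all large $n$, and $\Q$ is the fair-coin measure.
\item $\P$ satisfies SLD with bounded $(k_n)$, and $\P[a\xi b]\leq36\,\P[a]\P[b]$ whenever $|\xi|\geq\omega_{|a|}$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

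The proof has four ingredients.
\begin{enumerate}
\item[I.] \emph{The estimator is asymptotically at least $\underline h(y)$, for any $\P$.} At most positions of $y$, a match with $x_1^M$ cannot be much longer than $\ln M/\underline h(y)$.
\item[II.] \emph{Each of (a)--(c) implies TO.} A short word that is missing from $x_1^M$ then has $f\gtrsim\ln M$.
\item[III.] \emph{UD implies $\Delta(y)=0$.} The complement of a sparse family already accounts for almost all of $f(y_1^N)$, and UD leaves little for the family itself.
\item[IV.] \emph{If TO holds and $\Dw(y)=0$, the estimator is asymptotically at most $\overline h(y)$.} Parsed words much shorter than $\ln M/\overline h(y)$ occupy a sparse set, and $\Dw$ controls their number.
\end{enumerate}

\subsection{Preliminaries}

Call a function $F$ from words to $[0,\infty]$ \emph{monotone} if $F(a)\leq F(b)$ whenever $a$ is a substring of $b$. By stationarity, $f$ is monotone. Let $\underline F(y)$ and $\overline F(y)$ be the lower and upper limits of $F(y_1^n)/n$. The next lemma uses the familiar device of marking typical positions by means of the ergodic theorem; see e.g.~\cite[Ch.~I]{Sh96}.

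\begin{lemma}\label{lem:mono}
Let $F$ be monotone. For $\Q$-almost every $y$ and every $\epsilon>0$, the following hold.
\begin{enumerate}[(i)]
\item If $s=0$ or $0<s<\underline F(y)$, there are $C\geq0$ and a set $B\subseteq\nn$ of density less than $\epsilon$ such that
\[
F(y_I)\geq s|I\setminus B|-C\quad\text{for every interval }I.
\]
\item If $\overline F(y)<s<\infty$, there is $C\geq0$ such that, for all large $N$, the union of all intervals $I\subseteq[1,N]$ with $F(y_I)>s|I|+C$ has at most $\epsilon N$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
Monotonicity gives $\underline F\circ T\leq\underline F$ and $\overline F\circ T\leq\overline F$. Since $\Q$ is stationary, both functions are almost surely invariant. For rational $\sigma>0$ and $m\in\nn$, let
\[
G_{\sigma,m}\coloneqq\{y:F(y_1^n)\geq\sigma n\text{ for all }n\geq m\},\qquad
H_{\sigma,m}\coloneqq\{y:F(y_1^n)\leq\sigma n\text{ for all }n\geq m\}.
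\]
These sets increase with $m$, and their unions contain $\{\underline F>\sigma\}$ and $\{\overline F<\sigma\}$ respectively. By Birkhoff's theorem, the frequency of visits to $G_{\sigma,m}$ is its conditional probability given the invariant $\sigma$-algebra. This tends to $1$ as $m\to\infty$, almost surely on $\{\underline F>\sigma\}$. The same holds for $H_{\sigma,m}$ on $\{\overline F<\sigma\}$. Fix $y$ for which all this is true.

(i) The case $s=0$ is trivial. Otherwise take a rational $\sigma\in(s,\underline F(y))$, and $m$ such that $B\coloneqq\{j:T^{j-1}y\notin G_{\sigma,m}\}$ has density less than $\epsilon$. If $I\setminus B$ is nonempty, the part of $I$ that begins at $\min(I\setminus B)$ has some length $n\geq|I\setminus B|$. Thus $F(y_I)\geq\sigma(n-m)$, and we may take $C=\sigma m$.

(ii) Take a rational $\sigma>\overline F(y)$ and $\delta\in(0,1)$ with $(1+\delta)\sigma\leq s$. Take $m$ such that $B\coloneqq\{j:T^{j-1}y\notin H_{\sigma,m}\}$ has density less than $\delta\epsilon/4$ and does not contain~$1$. Put $C=\sigma m$. For $I=[p,q]$, let $I^-\coloneqq[p-\lfloor\delta|I|\rfloor,p]$. If $I^-$ contains a positive integer outside $B$, monotonicity gives
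\[
F(y_I)\leq\sigma\max\{m,(1+\delta)|I|\}\leq s|I|+C.
\]
So if $F(y_I)>s|I|+C$, then $1\notin I^-$, and hence $I^-\subseteq B$. The interval $\tilde I\coloneqq I^-\cup I\subseteq[1,N]$ then satisfies $|\tilde I|\leq2|I|\leq2\delta^{-1}|\tilde I\cap B|$. A minimal subcover of the union of these intervals $\tilde I$ covers each point at most twice. That union therefore has at most $4\delta^{-1}|B\cap[1,N]|$ points, which is at most $\epsilon N$ for large $N$.
\end{proof}

\subsection{Ingredient I}

For an interval $J\subseteq[1,N]$, let $c(J)$ be the number of cuts in $J$. The local form of the next bound will be needed in Section~\ref{sec:nec}.

\begin{proposition}\label{prop:lower}
Let $\P$ and $\Q$ be stationary. For $(\P\otimes\Q)$-almost every $(x,y)$ the following holds. If $\epsilon>0$, and $s=0$ or $0<s<\underline h(y)$, there are $C\geq0$ and $B\subseteq\nn$ of density less than $\epsilon$ such that
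\begin{equation}\label{eq:local}
s|J\setminus B|\leq(c(J)+1)(\ln M+C)
\end{equation}
for all $M,N$, all cross parsings and all intervals $J\subseteq[1,N]$. In particular, $\liminf^*Q_{M,N}(y,x)\geq\underline h(y)$.
\end{proposition}

\begin{proof}
For fixed $x$, the function $F_x(a)\coloneqq\ln\inf\{M:a\text{ occurs in }x_1^M\}$ is monotone. We compare it with $f$ by the usual first-moment bound on waiting times~\cite{WZ89,Ko98}. A word $a$ occurs in $x_1^M$ with probability at most $M\P[a]$, so
\[
\P\{x:F_x(y_1^n)<f(y_1^n)-2\ln n\}\leq n^{-2}
\]
for every $y$. By the Borel--Cantelli lemma and Fubini's theorem, $\underline{F_x}(y)\geq\underline h(y)$ almost surely.

Now apply Lemma~\ref{lem:mono}(i) to $F_x$, for each fixed $x$, and let $B$ and $C'$ be the resulting set and constant. The sets in its proof depend measurably on $x$, so its conclusion holds for almost every pair $(x,y)$. Removing the cuts from $J$ leaves at most $c(J)+1$ intervals $I$. By~\eqref{eq:cut}, each satisfies $F_x(y_I)\leq\ln M$, and so $s|I\setminus B|\leq\ln M+C'$. Adding these bounds and restoring the cuts gives~\eqref{eq:local} with $C=C'+s$. Taking $J=[1,N]$ gives $\liminf^*Q_{M,N}\geq s(1-\epsilon)$.
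\end{proof}

\subsection{Ingredient II}

Cases (b) and (c) go through a common condition.
\begin{description}
\item[DC] $\P$ is \emph{decorrelating} if, for every $\eta>0$, there is $g$ such that, for every $m$ and every event $A$ determined by $x_1^m$,
\[
\min_{0\leq j\leq g}\P(A\cap T^{-m-j}A)\leq\P(A)^2+\eta\,\P(A)(1-\P(A)).
\]
\end{description}
Every $\rho$-mixing measure satisfies DC. The next lemma is akin to the zero--one laws for mixing coefficients of Berbee and Bradley; see~\cite[\S4]{Bra05}.

\begin{lemma}\label{lem:DC}
If $\P$ is ergodic and satisfies UD with bounded $(k_n)$, then it satisfies DC.
\end{lemma}

\begin{proof}
Extend the process to two-sided time. Put $u=(x_i)_{i\leq0}$, with law $\P^-$, and $v=(x_{\tau+i})_{i\geq1}$, with law $\P$. Summing UD over $\xi$ shows that the law of $(u,v)$ is at most a constant times $\P^-\otimes\P$, first on cylinders and then on all measurable sets. It therefore has a bounded density $\varphi$.

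Let $U$ be the isometry of $L^2(\P^-\otimes\P)$ given by $(U\chi)(u,v)=\chi(u,Tv)$. By the mean ergodic theorem for contractions, $\varphi_g\coloneqq g^{-1}\sum_{j<g}(U^*)^j\varphi$ converges in $L^2$ to the projection of $\varphi$ onto the fixed vectors of $U^*$, which are those of $U$. By ergodicity these are the functions of $u$ alone. The limit is thus $\int\varphi(u,v)\dd\P(v)=1$.

Let $\alpha(u)$ and $\beta(v)$ be the centred indicators of $A$, evaluated on the last $m$ letters of $u$ and on the first $m$ letters of $v$. Then
\[
\frac1g\sum_{j<g}\big(\P(A\cap T^{-m-\tau-j}A)-\P(A)^2\big)=\langle\varphi_g-1,\alpha\otimes\beta\rangle\leq\|\varphi_g-1\|_2\,\P(A)(1-\P(A)).
\]
The norm on the right does not depend on $m$ or $A$, and it tends to $0$.
\end{proof}

\begin{proposition}\label{prop:TO}
Each of SLD and DC implies TO.
\end{proposition}

\begin{proof}
Fix $\epsilon\in(0,1)$ and $K,\nu>0$. Let $a$ be a word of length $n\leq K\ln M$ with $\P[a]\geq M^{-1+\epsilon}$, and let $u(m)$ be the probability that $a$ does not occur in $x_1^m$. There are only polynomially many such words in $M$. By the Borel--Cantelli lemma, it suffices to show that $u(M)\leq M^{-\nu}$ for large $M$, uniformly in $a$.

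Under SLD we recall the argument of~\cite{Ko98,CDEJR23}. For each $b\in\cA^m$ that avoids $a$, consider the event that $x_1^{n+\tau+m}$ ends in $a\xi b$, with $\xi$ given by SLD. These events are disjoint. On each of them, $a$ occurs in $x_1^{n+\tau+m}$ but not in its last $m$ letters. Hence $u(m)-u(m+n+\tau)\geq\Exp{-k_n}\P[a]\,u(m)$, and
\[
u(M)\leq\exp\Big(-\Exp{-k_n}\P[a]\Big\lfloor\frac{M-1}{n+\tau}\Big\rfloor\Big).
\]
Since $\max_{n\leq K\ln M}k_n=o(\ln M)$, this is at most $\exp(-M^{\epsilon/2})$ for large $M$. The displayed bound, with $\tau$ allowed to be $o(n)$, is the waiting-time hypothesis of~\cite{BGPR1}, and the same conclusion follows from it.

Under DC we use a doubling argument. Choose $\eta\in(0,\frac12)$ such that
\[
(1-\tfrac\epsilon2)\log_2(2-\eta)>1-\epsilon\qquad\text{and}\qquad\tfrac\epsilon4\log_2\tfrac1{2\eta}>\nu,
\]
and let $g$ be given by DC. Write $u=u(m)$ and $u'=u(2m+g)$. Applying DC to the event that $x_1^m$ avoids $a$ gives
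\[
u'\leq u\big(\eta+(1-\eta)u\big),\qquad\text{that is,}\qquad1-u'\geq(1-u)\big(1+(1-\eta)u\big).
\]
So the step $m\mapsto2m+g$ multiplies the odds $(1-u)/u$ by at least $2-\eta$. If $u\leq\eta$, it also multiplies $u$ by at most $2\eta$.

Start from $m=n$, where the odds are at least $M^{-1+\epsilon}$. After $\lceil(1-\frac\epsilon2)\log_2M\rceil$ steps they exceed a fixed positive power of $M$, so $u\leq\eta$ if $M$ is large. After $\lceil\frac\epsilon4\log_2M\rceil$ more steps, $u\leq M^{-\nu}$. The length reached is at most $4M^{1-\epsilon/4}(n+g)$, which is less than $M$ for large $M$.
\end{proof}

\subsection{Ingredients III and IV}

\begin{proposition}\label{prop:UD}
If $\P$ satisfies UD, then $\Delta(y)=0$ for $\Q$-almost every $y$ with $h_\P(y)<\infty$.
\end{proposition}

\begin{proof}
Call a family \emph{separated} if at least $\tau$ positions lie between any two of its members. For a separated family $\cI$ in $[1,N]$, we apply UD repeatedly, each time splitting off the leftmost interval. This gives
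\begin{equation}\label{eq:super}
\sum_{I\in\cI}f(y_I)\leq f(y_1^N)+\sum_{I\in\cI}k_{|I|}.
\end{equation}
Write $h=h_\P(y)$, fix $\epsilon>0$, and put $s=\max\{h-\epsilon,0\}$. Take $B$ and $C$ from Lemma~\ref{lem:mono}(i) for $F=f$, and enlarge $C$ so that $k_n\leq\epsilon n+C$ for all $n$.

Let $\cF$ be a separated family with $\|\cF\|\leq\eta N$. Let $\cG$ consist of the maximal intervals formed by the points of $[1,N]$ at distance more than $\tau$ from every member of $\cF$. Then $\cF\cup\cG$ is separated, and
\[
\#\cF\leq\eta N,\qquad\#\cG\leq\eta N+1,\qquad\|\cG\|\geq N-(2\tau+1)\eta N.
\]
Apply~\eqref{eq:super} to $\cF\cup\cG$ and Lemma~\ref{lem:mono}(i) to the members of $\cG$. For large $N$,
\[
\sum_{I\in\cF}f(y_I)\leq f(y_1^N)+\epsilon N+C(3\eta N+2)-sN\big(1-\epsilon-(2\tau+1)\eta\big).
\]
Any family is a union of $\tau+1$ separated ones: number its members from left to right and sort them modulo $\tau+1$. Letting $N\to\infty$ and then $\eta\to0$, we find
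\[
\Delta(y)\leq(\tau+1)\big(h+\epsilon-s(1-\epsilon)\big)\leq(\tau+1)(2+h)\epsilon.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:upper}
If $\P$ satisfies TO, then $\limsup^*Q_{M,N}(y,x)\leq\overline h(y)$ for $(\P\otimes\Q)$-almost every $(x,y)$ with $\Dw(y)=0$.
\end{proposition}

\begin{proof}
We may assume that $\overline h(y)<s<\infty$. Fix $\epsilon\in(0,1)$ and put $t=\lfloor(1-\epsilon)\ln M\rfloor$. Since $\Dw(y)=0$, there is $\eta>0$ with the following property when $t$ and $N/t$ are large: a family of total length at most $\eta N$, on whose members $f\geq t$, has at most $\epsilon N/t$ members. Take $C$ from Lemma~\ref{lem:mono}(ii) for $F=f$, with $\eta$ in place of $\epsilon$.

For $i<c$, let $I_i^+$ be $I_i$ extended by one position to the right. If $s|I_i^+|+C\geq t$, then $|I_i|\geq(t-C-s)/s$. There are at most $sN/(t-C-s)$ such indices.

For each other index $i<c$, we have $|I_i^+|\leq s^{-1}\ln M$. By (P2), the word $y_{I_i^+}$ does not occur in $x_1^M$. For large $M$, TO then gives
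\[
f(y_{I_i^+})\geq t>s|I_i^+|+C.
\]
By Lemma~\ref{lem:mono}(ii), these intervals together cover at most $\eta N$ points. Those with odd $i$ are disjoint, and so are those with even $i$. There are therefore at most $2\epsilon N/t$ of them. Altogether,
\[
c\leq1+\frac{sN}{t-C-s}+\frac{2\epsilon N}t,\qquad\text{so}\qquad\limsup\nolimits^*Q_{M,N}\leq\frac{s+2\epsilon}{1-\epsilon}.
\]
Let $\epsilon\downarrow0$ and $s\downarrow\overline h(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:DC} and Proposition~\ref{prop:TO}, each of (a)--(c) implies TO. By~\eqref{eq:smb}, $h_\P(y)$ exists almost surely, and it equals $\Sc(\Q|\P)$ if $\Q$ is ergodic. Proposition~\ref{prop:lower} gives the lower bound, which suffices where $h_\P(y)=\infty$. Elsewhere, $\Dw(y)\leq\Delta(y)=0$ by Proposition~\ref{prop:UD}, and Proposition~\ref{prop:upper} gives the upper bound.
\end{proof}

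\section{Necessity of the criterion}\label{sec:nec}

Propositions~\ref{prop:lower} and~\ref{prop:upper} prove the ``if'' part of Theorem~\ref{thm:criterion}. The converse needs no hypothesis on $\P$. Each rare word of $y$ forces a cut, but for a given $M$ this cut might fall where one was due anyway. We rule this out by averaging over $M$.

\begin{proposition}
For $(\P\otimes\Q)$-almost every $(x,y)$ with $\underline h(y)<\infty$ and $\Dw(y)>0$, we have $\limsup^*Q_{M,N}(y,x)>\underline h(y)$.
\end{proposition}

\begin{proof}
Fix $y$ and $\gamma$ with $0<\gamma<\Dw(y)$. For each $k\in\nn$, there are $t_k\geq k$, $N_k\geq kt_k$ and a family in $[1,N_k]$ with the following properties: its total length is at most $N_k/k$, it has at least $\gamma N_k/t_k$ members, and $f\geq t_k$ on each of them. The word on any one member occurs among the first $\lfloor\Exp{t_k/2}\rfloor$ letters of $x$ with probability at most $\Exp{-t_k/2}$. By Markov's inequality and the Borel--Cantelli lemma, for almost every $x$ and all large $k$, at least half of the members carry words that do not occur there. Keep these $r\geq\gamma N_k/(2t_k)$ members. Let $J_0,\dots,J_r$ be the complementary intervals in $[1,N_k]$, some possibly empty.

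Take $s,\epsilon,B,C$ as in Proposition~\ref{prop:lower}, and put $v_i=s|J_i\setminus B|$. For $u\in[t_k/8,t_k/4]$, consider a cross parsing of $y_1^{N_k}$ with $M=\lfloor\Exp{u-C}\rfloor$. Each kept interval contains a cut by~\eqref{eq:cut}. Since $\ln M+C\leq u$, the bound~\eqref{eq:local} gives
\[
c+1\geq\sum_{i=0}^r(c(J_i)+1)\geq\sum_{i=0}^r\max\{1,\lceil v_i/u\rceil\}.
\]
Let $1/u$ be uniformly distributed on $[4/t_k,8/t_k]$. By Lemma~\ref{lem:saw}, the $i$-th term on the right exceeds $v_i/u$ by at least $1/8$ on average. So for some $u$ we have $c+1\geq u^{-1}\sum_iv_i+r/8$. For large $k$, this yields
\[
\frac{(c+1)u}{N_k}\geq s\Big(1-\epsilon-\frac1k\Big)+\frac\gamma{128}.
\]
As $k\to\infty$, we have $M\to\infty$, $\ln M/u\to1$ and $u/N_k\to0$. Hence $\limsup^*Q_{M,N}\geq s(1-\epsilon)+\gamma/128$. Let $\epsilon\downarrow0$ and, if $\underline h(y)>0$, let $s\uparrow\underline h(y)$.
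\end{proof}

\section{The rigidity problem}\label{sec:rigid}

Following~\cite[\S5]{BGPR2}, call a sequence of families $\cI_N$ in $[1,N]$ \emph{reasonable} if $\|\cI_N\|=N-o(N)$ and the lengths of all members but the last tend to infinity uniformly. The problem posed there is to find conditions under which
\[
R_N\coloneqq\frac1{\|\cI_N\|}\sum_{I\in\cI_N}f(y_I)
\]
converges to the cross entropy for every reasonable sequence, which may depend on the data. Reasonable sequences have $\#\cI_N=o(N)$. Where $\underline h(y)=\infty$, Lemma~\ref{lem:mono}(i) therefore gives $R_N\to\infty$ almost surely. In the finite case the answer is as follows.

\begin{theorem}\label{thm:rigid}
Let $\P$ and $\Q$ be stationary. For $\Q$-almost every $y$ with $\overline h(y)<\infty$, the following are equivalent:
\begin{enumerate}[(a)]
\item $h_\P(y)$ exists and $\Delta(y)=0$;
\item $h_\P(y)$ exists and $\sum_{I\in\cI_N}\big|f(y_I)-h_\P(y)|I|\big|=o(N)$ whenever $\#\cI_N=o(N)$;
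\item there is a number $h$ such that $R_N\to h$ for every reasonable sequence.
\end{enumerate}
In that case $h=h_\P(y)$. In particular, if $\P$ satisfies UD and $\Q$ is ergodic, then almost surely $R_N\to\Sc(\Q|\P)$ for all reasonable sequences simultaneously.
\end{theorem}

\begin{proof}
Assume (a), write $h=h_\P(y)$, and fix $\epsilon>0$. With $s=\max\{h-\epsilon,0\}$, Lemma~\ref{lem:mono}(i) gives $h|I|-f(y_I)\leq\epsilon|I|+h|I\cap B|+C$. The negative parts in (b) thus sum to at most $(1+h)\epsilon N+o(N)$. Next choose $\eta$ such that, for large $N$, $\sum f(y_I)\leq\epsilon N$ over every family of total length at most $\eta N$. By Lemma~\ref{lem:mono}(ii), there is $C$ such that the members with $f(y_I)>(h+\epsilon)|I|+C$ form such a family. The positive parts thus sum to at most $2\epsilon N+o(N)$. This proves (b), and (b) clearly implies (c).

Assume (c). The sequence $\cI_N=\{[1,N]\}$ shows that $h_\P(y)$ exists and equals $h$. Suppose that $\Delta(y)>\gamma>0$. There are then $N_k\uparrow\infty$ and families $\cF_k$ in $[1,N_k]$ with $\|\cF_k\|=o(N_k)$ and $\sum_{I\in\cF_k}f(y_I)\geq\gamma N_k$. Since $\overline h(y)<\infty$, the function $f$ is finite on substrings of $y$. It is therefore bounded by some $b_\lambda<\infty$ on those of length at most $\lambda$. Let $\lambda_k\to\infty$ so slowly that $\lambda_k$ and $b_{\lambda_k}\|\cF_k\|$ are $o(N_k)$.

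Delete from $\cF_k$ the members of length at most $\lambda_k$, which changes the sum by $o(N_k)$. Then add those complementary intervals that are longer than $\lambda_k$. At most $\|\cF_k\|+\lambda_k$ points remain uncovered. Using $\{[1,N]\}$ for the other values of $N$, we obtain a reasonable sequence. The added intervals number $o(N_k)$ and have total length $N_k-o(N_k)$, so they contribute at least $hN_k-o(N_k)$ by Lemma~\ref{lem:mono}(i). Hence $\liminf_kR_{N_k}\geq h+\gamma$, a contradiction.

The last assertion follows from~\eqref{eq:smb}, Proposition~\ref{prop:UD} and the observation preceding the theorem.
\end{proof}

\begin{remark}\label{rem:cases}
Condition (a) also accounts for the other known cases. If $f(a)\leq K|a|$ whenever $\P[a]>0$, then $\Delta=0$ on $\supp\P$ trivially. This applies to weak Gibbs measures, for which $h_\P$ exists by Birkhoff's theorem, and recovers~\cite[Lemma~5.4]{BGPR2}.

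If $\Q=\P$, then $h_\P$ exists by the Shannon--McMillan--Breiman theorem. The function $g(y)\coloneqq\sup_n\ln(\P[y_2^n]/\P[y_1^n])$ is integrable by Chung's maximal inequality~\cite{Ch61}; see~\cite[Lemma~2.1]{Gr26}. Telescoping gives $f(y_I)\leq\sum_{j\in I}g(T^{j-1}y)$. For $\|\cI\|\leq\eta N$ and any $K>0$, we get
\[
\sum_{I\in\cI}f(y_I)\leq K\eta N+\sum_{j<N}(g(T^jy)-K)_+,
\]
so $\Delta=0$ almost surely by Birkhoff's theorem. This recovers the almost sure part of~\cite[Theorem~1.1]{Gr26}.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Applications}

Irreducible hidden-Markov measures with finitely many hidden states, unravelings of irreducible quantum instruments, and $\psi$-mixing measures are all ergodic and satisfy UD with bounded constants. Gibbs measures of the long-range ferromagnets in~\cite[\S6.4]{BGPR2} satisfy UD and SLD. For these facts, see~\cite[\S6]{BGPR2} and the references there. For any such $\P$, Theorem~\ref{thm:main} shows that the original Ziv--Merhav estimator converges to $\Sc(\Q|\P)$ for \emph{every} ergodic $\Q$. Subtracting a consistent entropy estimator then gives a consistent estimator of the relative entropy.

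When $\Q=\P$, upper decoupling is not needed. By Theorem~\ref{thm:criterion} and Remark~\ref{rem:cases}, $Q_{M,N}$ converges almost surely to the entropy of any ergodic $\P$ that satisfies SLD or is $\rho$-mixing. No mixing rate is required.

\subsection{Slowly diverging constants}

We prove Theorem~\ref{thm:sharp}(i). As in Shields' counterexample for waiting times~\cite{Sh93}, some words will occur far later than their probabilities suggest.

\paragraph{Construction.}
Choose increasing integers $n_j\geq2^j$ such that $\omega_n\geq j+4$ for all $n\geq n_j$, and put $N_j=\lceil\exp(4^{n_j})\rceil$. Let $(J_t)_{t\in\mathbf Z}$ be the following stationary Markov chain on $\nn$. From state $j$, it is \emph{refreshed} with probability $1/N_j$ and otherwise stays put. At a refresh, the new state is $i$ with probability proportional to $2^{-i}/N_i$. This chain is irreducible and aperiodic, and it is reversible for the law $(2^{-j})_{j\in\nn}$.

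Let $(U_t)$ be fair bits, independent of each other and of $J$. Set $z_t=1$ if the preceding $n_{J_t}-1$ letters of $z$ are all $0$, and $z_t=U_t$ otherwise. Since $U_t=1$ forces $z_t=1$, this defines $z$ as a factor of the mixing process $(J,U)$. Let $\P$ be the law of $(z_{-1},z_{-2},\dots)$. It is ergodic.

\paragraph{Upper decoupling.}
Given $J_1$ and everything up to time $0$, the law of $z_1^n$ depends only on $j=J_1$ and on the length $r$ of the run of zeros ending at time $0$. Call this law $p_{j,r}$, and let $p$ be the unconditional law. Let $m=m(n)$ be the least index with $n_m>n$. For every $a\in\{0,1\}^n$,
\[
p_{j,r}(a)\leq2p_{j,0}(a),\qquad p_{j,0}(a)\leq2^{j+1}p(a),\qquad p_{j,0}(a)\leq2p_{m,0}(a)\quad\text{if }j>m.
\]
For the first bound, condition on the path of $J$. An initial run of zeros that is allowed after $r$ zeros is also allowed after none, with the same probability. The first $1$ always has conditional probability at least $\frac12$, and after it the two evolutions agree. The second bound holds because $\{J_1=j,\,U_0=1\}$ has probability $2^{-j-1}$.

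For the third bound, start from $r=0$ and a state at least $m$. No letter of $z_1^n$ is forced before the first refresh, so the law of $z_1^n$ given the time of that refresh does not depend on the starting state. Moreover, $1/N_j\leq1/N_m$ and $(1-1/N_m)^n\geq\frac12$. Hence each value of that time, including ``later than $n$'', is at most twice as likely from $j$ as from $m$.

Together the three bounds give $p_{j,r}\leq2^{m+3}p$ for all $j$ and $r$. After time reversal, this is UD with $\tau=0$ and $k_n=(m(n)+3)\ln2$. For $n\geq n_1$ we have $n\geq n_{m-1}$, so $k_n\leq\omega_n$ and $k_n=O(\ln n)$.

\paragraph{Failure of consistency.}
Let $\Q$ be the fair-coin measure. Since $p_{m,0}(a)\geq2^{-n-1}$, we have $\P[a]\geq2^{-n-m(n)-2}$. Hence $\Sc(\Q|\P)=\ln2$.

By stationarity, the probability that $J$ enters $\{i:i>j\}$ at a given step equals the probability that it leaves this set, which is at most $2^{-j}/N_j$. So $J$ exceeds $j$ somewhere in a given window of $N_j$ times with probability at most $2^{1-j}$. If it does not, the word $0^{n_j}$ cannot occur in that window. Thus, almost surely, $0^{n_j}$ does not occur in $x_1^{N_j}$ for large $j$.

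On the other hand, split $y_1^{N_j}$ into $\lfloor N_j/n_j\rfloor$ disjoint blocks of length $n_j$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely a proportion at least $2^{-n_j-1}$ of them equal $0^{n_j}$ for large $j$. By~\eqref{eq:cut},
\[
Q_{N_j,N_j}\geq\frac{2^{-n_j}}{4n_j}\,\ln N_j\geq\frac{2^{n_j}}{4n_j}\longrightarrow\infty.\tag*{\qed}
\]

\subsection{Slowly diverging gaps}

We prove Theorem~\ref{thm:sharp}(ii). A single rare event will produce many disjoint rare words, placed too close together for decoupling to apply. Replacing $(\omega_n)$ by a smaller sequence, we may assume that it is nondecreasing and integer-valued, with $0\leq\omega_n\leq\sqrt n$.

\paragraph{Construction.}
For $j\geq1$, put $r_j=j^3$. Choose even integers $\ell_{j,1}>\dots>\ell_{j,r_j}\geq2$, all distinct as $j$ varies, such that
\begin{equation}\label{eq:nest}
\sum_{i'>i}\ell_{j,i'}\leq\omega_{\ell_{j,i}}\qquad\text{for all }i.
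\end{equation}
This can be done by choosing them in increasing order. Put
\[
L_j=\sum_i\ell_{j,i},\qquad d_j=2^{-L_j-1},\qquad\beta_j=\frac1{j^2d_j}\geq j,\qquad\epsilon_j=\Exp{-\beta_j}\leq\tfrac12,\qquad\epsilon_0=\tfrac12.
\]

The alphabet is $\{0,1,2\}$. Each site of $\mathbf Z$ carries $0$ with probability $\frac12$, independently. A \emph{cell} is a nonzero site together with the zeros that follow it. It has \emph{level} $j$ if its length is one of the $\ell_{j,i}$, and level $0$ otherwise. In particular, cells of odd length have level $0$. Two consecutive cells are \emph{linked} if their lengths are $\ell_{j,i}$ and $\ell_{j,i+1}$, in this order. A \emph{chain} is a maximal sequence of linked cells, possibly a single cell. A chain of level $j\geq1$ is \emph{full} if it has $r_j$ cells. A full chain of level $j$ starts at a given site with probability $d_j$.

Each chain receives a label, $1$ or $2$, which is written at all its nonzero sites. Under $\P$, the labels are independent given the zeros, and a chain of level $j$ gets label $2$ with probability $\epsilon_j$. Under $\Q$, chains of level $0$ are labelled in the same way, while a chain of level $j\geq1$ gets label $2$ exactly when it is full. Both measures are factors of i.i.d.\ processes, and hence ergodic.

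\paragraph{Decoupling.}
A cell is \emph{visible} in a word $a$ if $a$ contains both the cell and the next nonzero letter. Let $\Phi(a)$ be the $\P$-probability, given the positions of all zeros, that the visible cells carry the labels shown in $a$. Visible cells are consecutive, so this depends only on $a$. We have
\begin{equation}\label{eq:Phi}
\tfrac16\,2^{-|a|}\Phi(a)\leq\P[a]\leq2^{-|a|}\Phi(a).
\end{equation}
Indeed, only the last nonzero letter of $a$ lies outside the visible cells. Its cell has odd length with conditional probability at least $\frac13$, and its label is then fair and independent of the others.

Let $|\xi|\geq\omega_{|a|}$. By~\eqref{eq:nest}, a chain with a cell visible in $a$ ends within $\omega_{|a|}$ sites of that cell, and so before $b$ begins in $a\xi b$. Hence $\Phi(a\xi b)\leq\Phi(a)\Phi(b)$, and~\eqref{eq:Phi} gives $\P[a\xi b]\leq36\,\P[a]\P[b]$.

For SLD, choose $\xi\in\{1,01,10,010\}$ so that the newly visible cells of $a\xi b$ have odd lengths. There are at most two of them, and they separate the cells of $a$ from those of $b$. Then $\Phi(a\xi b)\geq\frac14\Phi(a)\Phi(b)$, and so $\P[a\xi b]\geq\frac1{192}\P[a]\P[b]$.

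\paragraph{The cross entropy is finite.}
Let $y$ be sampled from $\Q$, and consider the chains with a cell visible in $y_1^n$. A full chain of level $j$ contributes $\beta_j$ to $-\ln\Phi(y_1^n)$, and any other chain contributes at most $\ln2$. By~\eqref{eq:nest}, all these chains end in $[1,2n]$, so the expected number of full ones of level $j$ is at most $2nd_j$. Therefore
\[
e_n\coloneqq\int f(y_1^n)\dd\Q\leq\ln6+2n\ln2+2n\sum_{j\geq1}j^{-2}.
\]
The sequence $(e_n)$ is nondecreasing and satisfies $e_{n+\omega_n+m}\geq e_n+e_m-\ln36$. It follows that $\liminf_me_m/m\geq(e_n-\ln36)/(n+\omega_n)$ for every $n$. So $\Sc(\Q|\P)=\lim e_n/n$ exists and is finite.

\paragraph{Failure of consistency.}
Put $N_j=\lceil\Exp{\beta_j/2}\rceil$. The probability that $x_1^{N_j}$ has a visible cell of level $j$ with label $2$ is at most $N_j\epsilon_j\leq2\Exp{-\beta_j/2}$. Almost surely, there is thus no such cell for large $j$.

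The number of full chains of level $j$ that are entirely visible in $y_1^{N_j}$ is a sum of $N_j-L_j$ indicators. They have mean $d_j$ and are $L_j$-dependent, so the sum has variance at most $(2L_j+1)N_jd_j$. Since $\sum_jL_j/(N_jd_j)<\infty$, this number is almost surely at least $N_jd_j/2$ for large $j$.

In each such chain, take the cells of odd index $i<r_j$, each with the letter that follows it. This gives $\lfloor r_j/2\rfloor$ disjoint words that do not occur in $x_1^{N_j}$. By~\eqref{eq:cut},
\[
Q_{N_j,N_j}\geq\Big\lfloor\frac{r_j}2\Big\rfloor\frac{d_j}2\,\frac{\beta_j}2=\frac{\lfloor j^3/2\rfloor}{4j^2}\longrightarrow\infty.\tag*{\qed}
\]

\appendix

\section{An averaging lemma}

\begin{lemma}\label{lem:saw}
Let $v\geq0$ and let $Z$ be uniformly distributed on $[v,2v]$. Then the mean of $\max\{1,\lceil Z\rceil\}-Z$ is at least $\frac18$.
\end{lemma}

\begin{proof}
If $v\leq\frac14$, the variable is at least $\frac12$. Otherwise it equals $\lceil Z\rceil-Z$, and we split $[v,2v]$ into $\lceil v\rceil$ intervals of equal length $\lambda\in[\frac14,1]$. The map $z\mapsto\lceil z\rceil-z$ sends each of them, preserving measure, onto a subset of $[0,1)$ of measure $\lambda$. Its mean on each is therefore at least $\lambda/2$.
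\end{proof}

\end{document}
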